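\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\spV}{\mathfrak{sp}(V)}
\newcommand{\gspV}{\mathfrak{gsp}(V)}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
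\numberwithin{equation}{section}

\begin{document}

\title[Adjoint Jordan blocks via similitudes]{Adjoint Jordan blocks in type $C_\ell$ and characteristic two via symplectic similitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g_{sc}$ and $\g_{ad}$ be the Lie algebras of the simply connected and adjoint groups of type $C_\ell$ in characteristic two. For every unipotent or nilpotent element, Korhonen expressed the Jordan normal form on $\g_{ad}$ in terms of the one on $\g_{sc}$.

We give a short proof of both of his theorems by linear algebra. The Lie algebra of symplectic similitudes has $\g_{sc}$ as a hyperplane and $\g_{ad}$ as a quotient by a line, so the comparison depends on just two integers. For unipotent elements we read these off from a permutation module, and for nilpotent elements from a factorization of $x^n+y^n$.
\end{abstract}

\maketitle

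\section{Introduction}

Consider a simple algebraic group $G$ with Lie algebra $\g$, over an algebraically closed field $K$. This paper concerns one case of the following problem.

\begin{prob}\label{prob:main}
Find the Jordan block sizes of $\Ad(u)$ for unipotent $u \in G$, and of $\ad(e)$ for nilpotent $e \in \g$.
\end{prob}

For exceptional groups the answer rests on computations of Lawther \cite{Lawther} and Stewart \cite{Stewart}. For classical groups in good characteristic, see \cite{McNinch, KorUnip, KorNil}. Type $C_\ell$ in bad characteristic was settled by Korhonen \cite{KorAdjoint}, and our purpose is to simplify the proof of his result. From now on,
\begin{center}\emph{$K$ has characteristic two.}\end{center}

Let $V$ be a vector space of dimension $2\ell > 0$ with a non-degenerate alternating form $b$. The simply connected group of type $C_\ell$ is $\Sp(V)$, with Lie algebra $\g_{sc} = \spV$. Both act on the Lie algebra $\g_{ad}$ of the adjoint group through the central isogeny. The Jordan normal forms on $\g_{sc} \cong S^2(V)^*$ can be computed from \cite{KorSym}, so what Problem~\ref{prob:main} requires is a comparison of $\g_{ad}$ with $\g_{sc}$.

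The comparison is phrased in terms of Hesselink's orthogonally indecomposable modules $W(m)$, $V(2k)$ and $W_k(m)$, recalled in Section~\ref{sec:notation}. We write $J_n$ for a module consisting of one Jordan block of size $n$, with $J_0 = 0$, and $\nu_2$ for the $2$-adic valuation. The following are Theorems 1.3 and 1.4 of \cite{KorAdjoint}.

\begin{theorem}[Korhonen]\label{thm:unip}
Suppose that $u \in \Sp(V)$ is unipotent and
\begin{equation}\label{eq:unipdecomp}
V \downarrow K[u] = \sum_{1 \leq i \leq t} W(m_i) \perp \sum_{1 \leq j \leq s} V(2k_j).
\end{equation}
Let $\alpha$ be the minimum of all the $\nu_2(m_i)$ and $\nu_2(k_j)$. If $s > 0$, put $\beta = \max_j \nu_2(k_j)$. There is a $K[u]$-module $N$ for which the following isomorphisms of $K[u]$-modules hold.
\begin{enumerate}[\normalfont (i)]
\item For $s = 0$:
  \begin{enumerate}[\normalfont (a)]
  \item if $\alpha = 0$, then $\g_{sc} \cong \g_{ad}$;
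  \item if $\alpha > 0$, then $\g_{sc} \cong J_{2^\alpha} \oplus N$ and $\g_{ad} \cong J_1 \oplus J_{2^\alpha-1} \oplus N$.
  \end{enumerate}
\item For $s > 0$:
  \begin{enumerate}[\normalfont (a)]
  \item if $\nu_2(k_j) = \beta$ for all $j$ and $\nu_2(m_i) > \beta$ for all $i$, then $\g_{sc} \cong \g_{ad}$;
  \item otherwise $\g_{sc} \cong J_{2^\alpha} \oplus J_{2^\beta} \oplus N$ and $\g_{ad} \cong J_{2^\alpha-1} \oplus J_{2^\beta+1} \oplus N$.
  \end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}[Korhonen]\label{thm:nil}
Suppose that $e \in \spV$ is nilpotent and
\begin{equation}\label{eq:nildecomp}
V \downarrow K[e] = \sum_{1 \leq i \leq t} W(m_i) \perp \sum_{1 \leq j \leq t'} W_{k_j}(\ell_j) \perp \sum_{1 \leq r \leq t''} V(2d_r).
\end{equation}
Let $\alpha$ be the minimum of all the $\nu_2(m_i)$, $\nu_2(\ell_j)$ and $\nu_2(2d_r)$. There is a $K[e]$-module $N$ for which the following isomorphisms of $K[e]$-modules hold.
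\begin{enumerate}[\normalfont (i)]
\item For $V$ an orthogonal sum of modules $W(m)$:
  \begin{enumerate}[\normalfont (a)]
  \item if $\alpha = 0$, then $\g_{sc} \cong \g_{ad}$;
  \item if $\alpha > 0$, then $\g_{sc} \cong J_{2^\alpha} \oplus N$ and $\g_{ad} \cong J_1 \oplus J_{2^\alpha-1} \oplus N$.
  \end{enumerate}
\item For $V$ not of that form:
  \begin{enumerate}[\normalfont (a)]
  \item if $\alpha = 1$, then $\g_{sc} \cong \g_{ad}$;
  \item if $\alpha \neq 1$, then $\g_{sc} \cong J_1 \oplus J_{2^\alpha} \oplus N$ and $\g_{ad} \cong J_2 \oplus J_{2^\alpha-1} \oplus N$.
  \end{enumerate}
\end{enumerate}
\end{theorem}

The proof in \cite{KorAdjoint}, which is the only earlier one that we know of, passes from $\g_{sc}$ down to $\g_{sc}/Z(\g_{sc})$ and then up to $\g_{ad}$. It uses the decomposition formulae for tensor, exterior and symmetric squares, and congruences in admissible lattices over $\Z$. In the unipotent case it also uses a computation of extension groups and the Jordan blocks on the irreducible module of highest weight $\varpi_2$. None of these is needed here. We use only Hesselink's list of modules, in terms of which the theorems are stated, and the fact that $\PGSp(V)$ is the adjoint group.

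Our approach is to go up first, to the Lie algebra $\gspV$ of similitudes. We have $\g_{sc} \subset \gspV$ with codimension one and $\g_{ad} = \gspV/KI$, where $I$ is the identity map. Each of the two is therefore obtained from $\gspV$ by shortening one Jordan block, say of size $c$ for $\g_{sc}$ and of size $a$ for $\g_{ad}$. In both theorems, the cases (a) are those where $a = c$, and the cases (b) are those where $a \neq c$.

To find $a$ and $c$ for a unipotent element $u$, we write $I$ as a sum of idempotents of odd rank which are permuted by $u$ and by the adjoint involution. The trace form retracts $\End(V)$ onto their span, and there the computation takes a few lines. For a nilpotent element we compute directly from a Jordan basis of $V$.

Several of the tools are familiar. The description of $\g_{ad}$ by similitudes is standard \cite[\S 23]{KMRT}, \cite{GG}. The two parts of Lemma~\ref{lem:shorten} are \cite[Lemma 3.3]{KorUnip} and \cite[Lemma 3.4]{KorHess}, on which \cite{KorAdjoint} also relies. Our idempotents reflect the fact that a Jordan block of even size is an induced module, which is exploited in \cite{GowLaffey, KorSym}. The retraction extends the usual splitting of the scalars from $\End(M)$ when $\dim M$ is prime to the characteristic, as in \cite{BensonCarlson}. Truncated polynomial rings are a classical model for tensor products of Jordan blocks; see \cite{McNinch}. Finally, Lemma~\ref{lem:nilheight} refines a calculation made for $\mathfrak{gl}(V)$ in \cite[Section 4]{KorNil}. The new points are the use of $\gspV$ to reduce both theorems to the pair $(a,c)$, and the reduction to a permutation module in the unipotent case.

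Sections \ref{sec:notation}--\ref{sec:gsp} fix notation and carry out the reduction to $(a,c)$. These integers are determined in Section~\ref{sec:unip} for unipotent elements and in Section~\ref{sec:nil} for nilpotent elements. The theorems are deduced in Section~\ref{sec:final}.

\section{Notation and terminology}\label{sec:notation}

\subsection{Adjoints}
For $X \in \End(V)$, define $X^*$ by $b(Xv,w) = b(v,X^*w)$. As $\chr K = 2$, the form $b$ is symmetric, and $\spV = \{X : X^* = X\}$. In particular $I \in \spV$. The map $X \mapsto X^*$ is an involution which reverses products and preserves rank and trace.

If $V = L \oplus L'$ with $L$ and $L'$ totally isotropic, and $\pi$ is the projection onto $L$ along $L'$, then $b(\pi v, w) = b(v, w - \pi w)$. That is,
\begin{equation}\label{eq:lagr}
\pi + \pi^* = I.
\end{equation}

\subsection{Orthogonally indecomposable modules}\label{sub:hess}
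We recall what we need from the classification in \cite[Proposition 3.5]{Hesselink}; see also \cite[Chapters 4--6]{LiebeckSeitz}.

For unipotent $u \in \Sp(V)$, the space $V$ is an orthogonal sum of $K[u]$-modules of the following two kinds. Each is determined by its description, up to an isometry commuting with $u$.
\begin{itemize}
\item $W(m)$ is the direct sum of two totally isotropic submodules, each a single Jordan block of size $m$.
\item $V(2m)$ is a single Jordan block of size $2m$.
\end{itemize}

For nilpotent $e \in \spV$, the summands are $W(m)$, $W_k(m)$ with $0 < k < m/2$, and $V(2d)$. The first two have two Jordan blocks of size $m$, and the last has one block of size $2d$. The function $v \mapsto b(ev,v)$ vanishes identically on $W(m)$, but not on $W_k(m)$ or $V(2d)$. Thus in Theorem~\ref{thm:nil}, case (i) occurs precisely when $b(ev,v) = 0$ for all $v \in V$, and $2^\alpha$ is the largest power of two dividing every Jordan block size of $e$ on $V$.

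\section{Jordan normal forms on hyperplanes and quotients by lines}\label{sec:jordan}

In this section $D$ is a nilpotent linear map on a finite-dimensional space $M$. To \emph{shorten} a Jordan block $J_n$ means to replace it with $J_{n-1}$.

\begin{lemma}\label{lem:shorten}\leavevmode
\begin{enumerate}[\normalfont (i)]
\item Let $M_0 \subset M$ be a $D$-invariant hyperplane, and let $c$ be least such that $\Ker D^c \not\subseteq M_0$. Then $M$ has a block of size $c$, and shortening it gives the Jordan normal form on $M_0$.
\item Let $0 \neq z \in \Ker D$, and let $a$ be least such that $z \notin D^aM$. Then $M$ has a block of size $a$, and shortening it gives the Jordan normal form on $M/Kz$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r_n = \dim D^nM$, so that $M$ has $r_{n-1} - r_n$ blocks of size at least $n$. By rank and nullity, $\dim D^nM_0$ equals $r_n - 1$ for $n < c$ and $r_n$ for $n \geq c$. So on passing to $M_0$, the number of blocks of size at least $n$ drops by one for $n = c$ and is otherwise unchanged. This proves (i). Likewise $\dim D^n(M/Kz)$ equals $r_n - 1$ for $n < a$ and $r_n$ for $n \geq a$, which proves (ii).
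\end{proof}

\begin{corollary}\label{cor:compare}
In the notation of Lemma~\ref{lem:shorten}, if $a = c$ then $M_0 \cong M/Kz$. If $a \neq c$, then for some $K[D]$-module $N$ we have
$$M_0 \cong J_a \oplus J_{c-1} \oplus N, \qquad M/Kz \cong J_{a-1} \oplus J_c \oplus N.$$
\end{corollary}

\begin{proof}
The case $a = c$ is immediate. If $a \neq c$, the two blocks being shortened are different, so $M \cong J_a \oplus J_c \oplus N$.
\end{proof}

\section{Lie algebras of type \texorpdfstring{$C_\ell$}{C} and similitudes}\label{sec:gsp}

Define
$$\gspV = \{X \in \End(V) : X + X^* \in KI\}.$$
By~\eqref{eq:lagr}, the subspace $\spV$ has codimension exactly one in $\gspV$.

\begin{lemma}\label{lem:gad}
As modules for $\Sp(V)$ and for $\spV$, we have $\g_{ad} \cong \gspV/KI$, where the actions on $\gspV$ are by conjugation and by commutators.
\end{lemma}

\begin{proof}
The group $\GSp(V) = K^\times \Sp(V)$ has dimension $\dim \spV + 1$, and its elements satisfy $g^*g \in KI$. Differentiating gives $\Lie \GSp(V) \subseteq \gspV$, and the dimensions force equality. The adjoint group is the image $\PGSp(V)$ of $\GSp(V)$ in $\PGL(V)$, and the differential of $\GL(V) \to \PGL(V)$ has kernel $KI$. So $\gspV/KI$ embeds equivariantly in $\g_{ad}$. Both have dimension $\dim \spV$.
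\end{proof}

Given a unipotent $u \in \Sp(V)$ or a nilpotent $e \in \spV$, define a nilpotent map $D$ on $\End(V)$ by
$$DX = uXu^{-1} + X \qquad \text{or} \qquad DX = eX + Xe,$$
respectively. Since $u^* = u^{-1}$ and $e^* = e$, the map $D$ commutes with $*$. Also $DI = 0$, so $D$ preserves $\spV$ and $\gspV$. By Lemma~\ref{lem:gad}, we can compare $\g_{sc}$ and $\g_{ad}$ by applying Corollary~\ref{cor:compare} with $M = \gspV$, $M_0 = \spV$ and $z = I$. The integers to be found are
\begin{equation}\label{eq:ac}
\begin{aligned}
a &= \min\{n \geq 1 : I \notin D^n\gspV\},\\
c &= \min\{n \geq 1 : D^nX = 0 \text{ for some } X \in \gspV \setminus \spV\}.
\end{aligned}
\end{equation}

\section{Action of unipotent elements on \texorpdfstring{$\gspV$}{gsp(V)}}\label{sec:unip}

Fix a unipotent $u \in \Sp(V)$ and a decomposition~\eqref{eq:unipdecomp}. By~\eqref{eq:ac}, we have to decide for which $n \geq 1$, $\lambda \in K$ and $\varepsilon \in \{0,1\}$ there is a solution $X$ of
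\begin{equation}\label{eq:system}
X + X^* = \lambda I, \qquad D^nX = \varepsilon I.
\end{equation}
We begin by cutting each summand into pieces of odd dimension. Idempotents $p$, $p'$ are called orthogonal if $pp' = p'p = 0$.

\begin{lemma}\label{lem:idem}
Let $U = W(m)$ or $U = V(2m)$, and put $q = 2^{\nu_2(m)}$. The identity $I_U$ is a sum of $2q$ pairwise orthogonal idempotents, each of odd rank $m/q$, which can be labelled as follows.
\begin{enumerate}[\normalfont (i)]
\item For $U = W(m)$, they are $p_i$ and $p_i^*$ with $i \in \Z/q\Z$, and $up_iu^{-1} = p_{i+1}$.
\item For $U = V(2m)$, they are $p_i$ with $i \in \Z/2q\Z$, and $up_iu^{-1} = p_{i+1}$, $p_i^* = p_{i+q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $U = L \oplus L'$ with $L$ and $L'$ totally isotropic submodules. Identify $L$ with $K[T]/((T+1)^m)$, with $u$ acting as $T$. Since $(T+1)^m = (T^q+1)^{m/q}$, the degree in $T$ induces a $\Z/q\Z$-grading $L = \bigoplus L_i$, with $\dim L_i = m/q$ and $uL_i = L_{i+1}$. Let $p_i$ be the projection onto $L_i$ along $L'$ and the other $L_j$. Then $\sum p_i$ is the projection onto $L$ along $L'$. By~\eqref{eq:lagr}, $\sum p_i^*$ is the complementary projection, and (i) follows.

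(ii) We construct a model of $V(2m)$. Put
$$F = (T+T^{-1})^m = T^{-m}(T+1)^{2m}, \qquad U = K[T,T^{-1}]/(F),$$
and let $u$ be multiplication by $T$, which is a single unipotent block of size $2m$. The involution $\overline{T} = T^{-1}$ fixes $F$, so it acts on $U$. Let $\tau(f)$ be the coefficient of $T^m$ when $f \in U$ is written in the basis $\{T^j : -m < j \leq m\}$. Since $\tau(F) = 0$, we have
$$\tau(T^j) = 0 \ \text{ for } |j| < m, \qquad \tau(T^m) = \tau(T^{-m}) = 1.$$
In particular $\tau(\overline{f}) = \tau(f)$, so $b(f,g) = \tau(f\overline{g})$ is a symmetric $u$-invariant form. Its Gram matrix in the basis $1, T, \ldots, T^{2m-1}$ is $\left(\begin{smallmatrix} 0 & A \\ A^{\mathsf{T}} & 0 \end{smallmatrix}\right)$ with $A$ unitriangular. Thus $b$ is alternating and non-degenerate, and $U \cong V(2m)$ by Section~\ref{sub:hess}.

As $m/q$ is odd, every exponent in $F = (T^q + T^{-q})^{m/q}$ is congruent to $q$ modulo $2q$. Hence the degree in $T$ induces a $\Z/2q\Z$-grading $U = \bigoplus U_i$, with $\dim U_i = m/q$ and $uU_i = U_{i+1}$. Since $T^m \in U_q$, the functional $\tau$ vanishes on $U_i$ for $i \neq q$. Therefore $b(U_i,U_j) = 0$ unless $j = i+q$, and the projections $p_i$ onto the $U_i$ are as required.
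\end{proof}

For each summand $U$ in~\eqref{eq:unipdecomp}, let $P_U$ be the span of these idempotents. We regard $P_U$ as a subspace of $\End(V)$, extending maps by zero on $U^\perp$. It is invariant under $D$ and $*$.

\begin{lemma}\label{lem:retract}
The system~\eqref{eq:system} has a solution in $\End(V)$ if and only if, for every summand $U$, the same system with $I_U$ in place of $I$ has a solution in $P_U$.
\end{lemma}

\begin{proof}
Let $\mathcal{P}$ be the set of all the idempotents, so that its span is $P = \bigoplus_U P_U$. Define
$$\rho : \End(V) \to P, \qquad \rho(X) = \sum_{p \in \mathcal{P}} \tr(pX)\,p.$$
The idempotents are pairwise orthogonal and have odd rank, so $\rho$ is the identity on $P$. In particular $\rho(I) = I$. Conjugation by $u$ and the involution $*$ permute $\mathcal{P}$ and preserve traces, so both commute with $\rho$. Hence $\rho$ takes a solution of~\eqref{eq:system} to a solution in $P$. In $P$ the system splits into its components in the $P_U$, because $I = \sum_U I_U$.
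\end{proof}

\begin{lemma}\label{lem:table}
Let $U$ and $q$ be as in Lemma~\ref{lem:idem}, and let $n \geq 1$. The system $X + X^* = \lambda I_U$, $D^nX = \varepsilon I_U$ is solvable in $P_U$ exactly under the following conditions.
\begin{center}
\begin{tabular}{l|c|c|c}
$U$ & $\lambda = 0$, $\varepsilon = 1$ & $\lambda \neq 0$, $\varepsilon = 1$ & $\lambda \neq 0$, $\varepsilon = 0$ \\ \hline
$W(m)$ & $n < q$ & $n < q$ & always \\
$V(2m)$ & $n < q$ & $n = q$ and $\lambda = 1$ & $n > q$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Conjugation by $u$ is $1+D$. If it permutes linearly independent elements $p_0, \ldots, p_{r-1}$ cyclically, with $r$ a power of two, then $f \mapsto f(D)p_0$ identifies their span with $R_r = K[D]/(D^r)$. Their sum corresponds to $((1+D)^r - 1)/D = D^{r-1}$.

For $U = W(m)$ this gives $P_U = R_q \oplus R_q$, with $*$ interchanging the summands and $I_U = (D^{q-1},D^{q-1})$. The first equation says that $X = (f, f + \lambda D^{q-1})$ for some $f \in R_q$. Then $D^nX = (D^nf,D^nf)$. This is zero for $f = 0$, and it can equal $I_U$ if and only if $n < q$.

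For $U = V(2m)$ we get $P_U = R_{2q}$ and $I_U = D^{2q-1}$. Here $X^* = (1+D)^qX$, so $X + X^* = D^qX$. The first equation thus says that $X \equiv \lambda D^{q-1} \pmod{D^q}$. If $\lambda = 0$, then $X$ is an arbitrary multiple of $D^q$, and $D^nX$ can equal $I_U$ if and only if $n < q$. If $\lambda \neq 0$, then $D^nX$ is $\lambda D^{n+q-1}$ plus higher powers of $D$. This is zero if and only if $n > q$, and it is $I_U$ if and only if $n = q$ and $\lambda = 1$.
\end{proof}

\begin{prop}\label{prop:unip}
With the notation and cases of Theorem~\ref{thm:unip}, we have
$$(a,c) = \begin{cases}
(2^\alpha,\ 1) & \text{in case \textup{(i)}},\\
(2^\beta+1,\ 2^\beta+1) & \text{in case \textup{(ii)(a)}},\\
(2^\alpha,\ 2^\beta+1) & \text{in case \textup{(ii)(b)}}.
\end{cases}$$
\end{prop}

\begin{proof}
By Lemma~\ref{lem:retract}, we need to impose the conditions of Lemma~\ref{lem:table} on all summands at once. The third column gives $c = 1$ if $s = 0$, and $c = 2^\beta+1$ if $s > 0$.

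The first column shows that $I \in D^n\spV$ if and only if $n < 2^\alpha$. If $s = 0$, the second column gives the same values of $n$. If $s > 0$, it requires $n = 2^{\nu_2(k_j)}$ for all $j$ and $n < 2^{\nu_2(m_i)}$ for all $i$. This is possible precisely in case (ii)(a), where it contributes the single further value $n = 2^\beta = 2^\alpha$. So $a = 2^\beta+1$ in that case, and $a = 2^\alpha$ in the others.
\end{proof}

\section{Action of nilpotent elements on \texorpdfstring{$\gspV$}{gsp(V)}}\label{sec:nil}

Fix a nilpotent $e \in \spV$. Write $V = U_1 \oplus \cdots \oplus U_r$, where $U_i$ has basis $v_i, ev_i, \ldots, e^{n_i-1}v_i$ with $e^{n_i}v_i = 0$, and $n_1 \leq \cdots \leq n_r$. This sum need not be orthogonal. Let $q = 2^\alpha$ be the largest power of two dividing all the $n_i$. Left and right multiplication by $e$ commute, so $D^{2^k} = \ad(e^{2^k})$ for all $k \geq 0$.

\begin{lemma}\label{lem:nilcentral}
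The map $e$ commutes with an element of $\gspV \setminus \spV$ if and only if $b(ev,v) = 0$ for all $v \in V$.
\end{lemma}

\begin{proof}
If $X + X^* = \lambda I$, then
$$b((eX+Xe)v,v) = b(Xv,ev) + b(ev,X^*v) = \lambda\, b(ev,v),$$
which proves that the condition is necessary.

Suppose that it holds. Then $b(e^{2k+1}v,v) = b(e(e^kv),e^kv) = 0$, and in any case $b(e^{2k}v,v) = b(e^kv,e^kv) = 0$. So each $U_i$ is totally isotropic. In other words, the projections $\pi_i$ onto the $U_i$ satisfy $\pi_i^*\pi_i = 0$. The map $X = \sum_{i<j} \pi_i^*\pi_j$ commutes with $e$, and $X + X^* = \sum_{i,j} \pi_i^*\pi_j = I$.
\end{proof}

\begin{lemma}\label{lem:nilheight}
We have $I \notin D^q\End(V)$ and $I \in D^{q-1}\spV$.
\end{lemma}

\begin{proof}
Choose $i$ with $n_i/q$ odd. Let $p$ be the projection onto the span of $v_i, e^qv_i, e^{2q}v_i, \ldots$ along the remaining basis vectors of $V$. It commutes with $e^q$, so $\tr(p\,D^qX) = \tr(p[e^q,X]) = 0$ for all $X$. But $\tr(pI) = n_i/q \neq 0$ in $K$, which proves the first claim.

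The second claim is trivial for $q = 1$, so assume that $q \geq 2$. Identify $V \otimes V$ with $\End(V)$ by letting $v \otimes w$ act as $v' \mapsto b(w,v')v$. Then $*$ interchanges the two factors, and $D = e \otimes 1 + 1 \otimes e$. Writing $x^ky^l$ for $e^kv_i \otimes e^lv_j$, we have
$$U_i \otimes U_j = K[x,y]/(x^{n_i},y^{n_j}),$$
with $D$ acting as multiplication by $x+y$. Let $I_{ij}$ be the component of $I$ in $U_i \otimes U_j$, so that $DI_{ij} = 0$ and $I_{ji} = I_{ij}^*$. It is enough to find, for all $i \leq j$, an element $X_{ij} \in U_i \otimes U_j$ with $D^{q-1}X_{ij} = I_{ij}$, such that $X_{ii}^* = X_{ii}$. For then $X = \sum_i X_{ii} + \sum_{i<j}(X_{ij} + X_{ij}^*)$ lies in $\spV$ and satisfies $D^{q-1}X = I$.

Fix $i \leq j$ and put $n = n_j$. As $q$ divides $n$, we have symmetric polynomials
$$g = \frac{x^n+y^n}{x^q+y^q}, \qquad h = \frac{x^n+y^n}{x+y} = (x+y)^{q-1}g.$$
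In the ring $(K[x]/(x^{n_i}))[y]$ we have $y^n = (x+y)h$, and $x+y$ is not a zero divisor. So the kernel of $D$ on $U_i \otimes U_j$ consists of the multiples of $h$. Hence $I_{ij} = fh$ for some polynomial $f$, and $X_{ij} = fg$ satisfies $D^{q-1}X_{ij} = I_{ij}$.

It remains to see that $f$ can be chosen symmetric when $i = j$. Since $xh = yh$ in $U_i \otimes U_i$, we can write $I_{ii} = \sum_{0 \leq k < n} \gamma_k x^kh$ with $\gamma_k \in K$. Here $x^kh$ is the sum of all non-zero monomials of degree $n-1+k$. As $n$ is even, for odd $k$ one of these monomials is a power of $xy$. But $I_{ii}$ has the form $Y + Y^*$ by~\eqref{eq:lagr}, so it involves no power of $xy$. Thus $\gamma_k = 0$ for odd $k$. For even $k$ we have $x^kh = (xy)^{k/2}h$, so we may take $f = \sum_{k \text{ even}} \gamma_k (xy)^{k/2}$.
\end{proof}

\begin{prop}\label{prop:nil}
With the notation and cases of Theorem~\ref{thm:nil}, we have $(a,c) = (2^\alpha,1)$ in case \textup{(i)}, and $(a,c) = (2^\alpha,2)$ in case \textup{(ii)}.
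\end{prop}

\begin{proof}
Lemma~\ref{lem:nilheight} gives $a = 2^\alpha$. By Lemma~\ref{lem:nilcentral} and Section~\ref{sub:hess}, we have $c = 1$ exactly in case (i). Finally, $e^2$ is a nilpotent element of $\spV$ with $b(e^2v,v) = b(ev,ev) = 0$ for all $v$. Since $D^2 = \ad(e^2)$, Lemma~\ref{lem:nilcentral} applied to $e^2$ shows that $c \leq 2$.
\end{proof}

\section{Proofs of main results}\label{sec:final}

By Corollary~\ref{cor:compare} and Lemma~\ref{lem:gad}, we have $\g_{sc} \cong \g_{ad}$ if $a = c$, while for $a \neq c$
\begin{equation}\label{eq:final}
\g_{sc} \cong J_a \oplus J_{c-1} \oplus N, \qquad \g_{ad} \cong J_{a-1} \oplus J_c \oplus N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:unip}]
By Proposition~\ref{prop:unip}, we have $a = c$ in cases (i)(a) and (ii)(a). In case (i)(b) we have $a = 2^\alpha > 1 = c$, and in case (ii)(b) we have $a = 2^\alpha < 2^\beta+1 = c$. Substituting into~\eqref{eq:final} gives the stated decompositions.
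\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
By Proposition~\ref{prop:nil}, we have $a = c$ precisely in cases (i)(a) and (ii)(a). In the other two cases, substitute $(a,c) = (2^\alpha,1)$ and $(a,c) = (2^\alpha,2)$ into~\eqref{eq:final}.
\end{proof}

\begin{example}
Let $u$ be unipotent with $V = W(2) \perp V(4)$. Then $(a,c) = (2,3)$, so two blocks of size $2$ on $\g_{sc}$ are replaced by blocks of sizes $1$ and $3$ on $\g_{ad}$. This agrees with \cite[Table 1]{KorAdjoint}, which lists the block sizes $1^2, 2^5, 4^6$ on $\g_{sc}$ and $1^3, 2^3, 3, 4^6$ on $\g_{ad}$.
\end{example}

\begin{remark}
The argument also covers the module $[\g_{ad},\g_{ad}] \cong \g_{sc}/Z(\g_{sc}) = \spV/KI$ treated in \cite{KorAdjoint}. In both the unipotent and the nilpotent case we saw that $I \in D^n\spV$ if and only if $n < 2^\alpha$. By Lemma~\ref{lem:shorten} (ii), the Jordan normal form on $\spV/KI$ is therefore obtained from the one on $\g_{sc}$ by shortening a block of size $2^\alpha$.
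\end{remark}

\end{document}
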